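\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Reg}{\mathsf{Reg}}
\newcommand{\Gap}{\mathsf{Gap}}
\newcommand{\spn}{\mathsf{sp}}
\newcommand{\alg}[1]{{\normalfont\texttt{#1}\textsuperscript{+}}}
\newcommand{\charged}{\alg{Charged PCFR}}
\newcommand{\irp}{\alg{IR-PCFR}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
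\numberwithin{equation}{section}

\title{Fast Extensive-Form Game Solving with Infoset Stepsize Invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the stepsize invariance of \alg{CFR} is compatible with an $O(1/T)$ convergence rate in every two-player zero-sum extensive-form game with perfect recall. Earlier $O(1/T)$ guarantees either give up invariance at the level of information sets, or assume an equilibrium in which the players reach all of their information sets. Our algorithm, \charged, runs Blackwell approachability at each information set and charges part of the cost of changing the local strategy to the parent sequence. It needs no prior knowledge of the payoffs. After a random initialization, or a deterministic opening phase, each player's regret is bounded for all $T$ by the payoff range times a near-linear function of the number of sequences, up to a factor of the depth. We also prove that the existing algorithm \irp{} has bounded regret and a vanishing last-iterate duality gap in every such game, which removes the full-reach assumption from its known analyses.
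\end{abstract}

\section{Introduction}
This paper is about computing Nash equilibria of two-player zero-sum \emph{extensive-form games} (EFGs). In sequence form~\cite{vS96}, these are the solutions of
\begin{equation}\label{eq:game}
\min_{x\in\cX}\max_{y\in\cY}\;\ip{x}{My},
\end{equation}
where $\cX$ and $\cY$ are the players' \emph{treeplexes} and $M$ holds the payoffs.

The most successful solvers are built on \emph{counterfactual regret minimization} (CFR)~\cite{ZJBP07}, notably \alg{CFR}~\cite{TBJB15} and its predictive version \alg{PCFR}~\cite{FKS21}. Their regret bounds give only an $O(1/\sqrt T)$ rate after $T$ iterations, whereas first-order methods with a tuned stepsize reach $O(1/T)$~\cite{HGPS10,FKS19}. Chakrabarti, Grand-Cl\'ement and Kroer~\cite{CGK24} proposed \emph{infoset stepsize invariance} as part of the explanation for the success of CFR: every information set (infoset) may have its own stepsize, and none of these stepsizes affects the iterates. Their algorithm \alg{PTB} has the weaker property of \emph{treeplex} stepsize invariance and an $O(1/\sqrt T)$ guarantee. Their main theorem gives $O(1/T)$ for \alg{Smooth PTB}, which has neither property.

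Zhang, Anagnostides and Sandholm~\cite{ZAS25} then obtained $O(1/T)$ with a scale-invariant form of regret matching, \alg{IR-PRM}, and with an adaptive gradient method, \texttt{AdOGD}. For the CFR version \irp{} they need a \emph{full-reach} equilibrium, in which each player reaches each of its own infosets with positive probability. Sullins and Kash~\cite{SK26} cover previous-loss predictions and alternation under the same assumption; see also~\cite{NAZS26} for alternation in matrix games. The assumption fails as soon as some decision lies below an action that no equilibrium uses. Moreover, the constants in these analyses are not bounded in terms of the size of the game and the payoff range. Zhang et al.\ ask whether full reach can be dropped, and whether polynomial constants are possible. For matrix games, Tsuchiya, Luo and Ito~\cite{TLI26} answer the second question with a variant of optimistic Hedge.

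We answer both questions for EFGs. \textbf{Our contributions}, summarized in Table~\ref{tab:rates}, are the following.

\textbf{A regret bound weighted by the player's own reach.} In CFR, the stabilizing term of a local regret bound is weighted by the probability that the \emph{comparator} reaches the infoset. This weight can be zero while the player visits the infoset and disturbs the opponent. Algorithm~\ref{alg:main} adds a local movement cost to the value reported to the parent. The weight then becomes the probability that the \emph{player} reaches the infoset (Proposition~\ref{prop:regret}).

\textbf{An invariant algorithm with an explicit $O(1/T)$ rate.} \charged{} is infoset stepsize invariant, uses one loss evaluation per iteration, and exchanges no messages with the opponent. With a suitable initialization, its average iterates have duality gap
\[
O\big(H\Lambda\log A\,\sqrt{\log n}\,/\,T\big)
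\]
in every game (Theorem~\ref{th:main} and Corollary~\ref{cor:uniform}). Here $n$ is the number of sequences, $A$ is the largest number of actions at an infoset, $H$ is the depth, and $\Lambda$ is the sum over infosets of the ranges of their counterfactual values. For payoffs in $[-U,U]$ we have $\Lambda\le 2Un$, and in poker games $\Lambda$ is bounded independently of the size of the deck.

\textbf{CFR without full reach.} We prove that \irp{} itself, with no modification, has bounded regret, an $O(1/T)$ average gap and a vanishing last-iterate gap in every game (Theorem~\ref{th:cfr}). The constant in this second result depends on the instance.

\begin{table}[htb]
\centering\small
\begin{tabular}{lcccc}
\toprule
\bf Algorithm & \bf Rate & \bf Invariance & \bf Games & \bf Polynomial constant\\
\midrule
\alg{CFR}, \alg{PCFR}~\cite{TBJB15,FKS21} & $1/\sqrt T$ & infoset & all & yes\\
\alg{PTB}~\cite{CGK24} & $1/\sqrt T$ & treeplex & all & yes\\
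\alg{Smooth PTB}~\cite{CGK24} & $1/T$ & none & all & yes\\
\texttt{AdOGD}~\cite{ZAS25} & $1/T$ & treeplex & all & not shown\\
\irp~\cite{ZAS25,SK26} & $1/T$ & infoset & full reach & not shown\\
\midrule
\irp{} (Theorem~\ref{th:cfr}) & $1/T$ & infoset & all & not shown\\
\charged{} (Corollary~\ref{cor:uniform}) & $1/T$ & infoset & all & yes\\
\bottomrule
\end{tabular}
\caption{Guarantees for the average iterates in zero-sum EFGs. A polynomial constant is one bounded by the payoff scale times a polynomial in the size of the game.}\label{tab:rates}
\end{table}

\section{Preliminaries on EFGs}
We write $[v]_+$ for the coordinatewise positive part of $v$, and $\spn(v)=\max_a v_a-\min_a v_a$.

\paragraph{Treeplexes.} We follow the notation of~\cite{CGK24}. A player with perfect recall has infosets $j\in\J$, each with an action set $\A_j$ and a parent sequence $p_j$. The infosets whose parent is the sequence $(j,a)$ form the set $\C_{ja}$, and those whose parent is the empty sequence form $\C_\varnothing$. The treeplex is
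\[
\T=\Big\{x\ge0 \;\Big|\; x_\varnothing=1,\ \sum_{a\in\A_j}x_{ja}=x_{p_j}\ \ \forall j\in\J\Big\}.
\]
Infosets with one action can be deleted, so we assume $|\A_j|\ge2$. Over both treeplexes, let $n$ be the largest number of nonempty sequences, $A$ the largest $|\A_j|$, and $H$ the largest number of infosets on a path from the root.

\paragraph{Continuation strategies.} A behavioral strategy $b$ consists of a distribution $b^j$ on each $\A_j$. With $\mathbf e$ denoting unit vectors, define
\[
\xi^{ja}(b)=\mathbf e_{ja}+\sum_{i\in\C_{ja}}\xi^i(b),\qquad
\xi^j(b)=\sum_{a\in\A_j} b^j_a\,\xi^{ja}(b),\qquad
x(b)=\mathbf e_\varnothing+\sum_{i\in\C_\varnothing}\xi^i(b).
\]
As $b$ varies, these vectors range over polytopes $\T_{ja}$, $\T_j$ and $\T$, with $\T_{ja}\subset\T_j$.

Given a loss $\ell$ and arbitrary numbers $(V^j)_{j\in\J}$, put $\ell^j_a=\ell_{ja}+\sum_{i\in\C_{ja}}V^i$. The constraints of $\T$ give the telescoping identity
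\begin{equation}\label{eq:telescope}
\sum_{j\in\J}\sum_{a\in\A_j}x_{ja}\,(V^j-\ell^j_a)=\ell_\varnothing+\sum_{i\in\C_\varnothing}V^i-\ip{x}{\ell},\qquad\forall x\in\T.
\end{equation}
For $V^j=\ip{\xi^j(b')}{\ell}$, the vector $\ell^j$ is the \emph{counterfactual loss} under $b'$, which CFR gives to its learner at $j$. Since $\ell$ is arbitrary, this choice in \eqref{eq:telescope} shows that
\begin{equation}\label{eq:difference}
x(b)-x(b')=\sum_{j\in\J}x(b)_{p_j}\sum_{a\in\A_j}(b^j_a-b'^j_a)\,\xi^{ja}(b').
\end{equation}

\paragraph{Self-play.} In round $t$ the players choose $z_t=(x_t,y_t)$ and observe the losses $My_t$ and $-M^\top x_t$. The first player's regret is $\Reg_1^T=\max_{x\in\cX}\sum_{t\le T}\ip{x_t-x}{My_t}$, and $\Reg_2^T$ is defined in the same way. Let $\Gap(x,y)=\max_{y'\in\cY}\ip{x}{My'}-\min_{x'\in\cX}\ip{x'}{My}$. The uniform average $\bar z_T$ of the iterates satisfies
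\begin{equation}\label{eq:folk}
0\le T\cdot\Gap(\bar z_T)=\Reg_1^T+\Reg_2^T.
\end{equation}
We write $\I$ for the set of infosets of both players. For $z=(x,y)$ and $j\in\I$, $z_{p_j}$ is the coordinate $p_j$ of the strategy of the player who acts at $j$.

\paragraph{Local scales.} For an infoset $j$ of the first player, let
\[
L_j=\max\{\ip{\xi-\xi'}{My}\mid \xi,\xi'\in\T_j,\ y\in\cY\},
\]
and symmetrically for the second player. Let $\Lambda=\sum_{j\in\I}L_j$. We assume $\Lambda>0$, since otherwise all regrets vanish. The players do not know these numbers.

If the payoffs at the leaves lie in $[-U,U]$, then $L_j\le2U$, so $\Lambda\le2Un$. Also, $L_j$ is at most $2U$ times the sum of the chance probabilities of the nodes in $j$. Hence, in a card game whose betting tree does not depend on the cards, $\Lambda$ is at most $2U$ times the number of decision nodes of the betting tree.

\section{Blackwell Approachability with Movement Costs}
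Fix $q\ge2$, let $q'=q/(q-1)$, and put
\[
\alpha=(q-1)A^{2/q}\ge2.
\]
The Euclidean choice $q=2$ gives $\alpha=A$, and $q=\max\{2,2\ln A\}$ gives $\alpha\le2e\ln A$. For a nonzero $R\ge0$, let $\beta(R)$ be the distribution proportional to $(R_a^{q-1})_a$. This is the decision rule of regret matching with a polynomial potential~\cite{CL06}. For a distribution $b$, define the slack in H\"older's inequality,
\[
D(b,R)=\|b\|_{q'}\|R\|_q-\ip{b}{R}\ge0.
\]
It vanishes at $b=\beta(R)$, and we regard it as the cost of moving from $\beta(R)$ to $b$.

Our framework is Algorithm~\ref{alg:main}. Each infoset reacts to its prediction by a move of cost $c^j_t$. An amount $\lambda c^j_t$ is charged to the parent sequence (lines~\ref{line:pred} and~\ref{line:loss}), and the same amount is added to the norm of the local regret vector (line~\ref{line:grow}).

\begin{algorithm}[htb]
\caption{Blackwell approachability with movement costs}\label{alg:main}
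\begin{algorithmic}[1]
\State \textbf{Input:} $q\ge2$, $\lambda\in[0,\frac12]$, stepsizes $\eta_j>0$, a behavioral strategy $b_0$
\State \textbf{Initialization:} $R^j_1=0\in\R^{\A_j}$ for all $j\in\J$
\For{$t=1,2,\dots$}
\State Receive a prediction $m_t$ of the next loss
\For{$j\in\J$, children before parents}
\State $m^j_{t,a}=m_{t,ja}+\sum_{i\in\C_{ja}}\big(\ip{b^i_t}{m^i_t}+\lambda c^i_t\big)$ for $a\in\A_j$\label{line:pred}
\If{$R^j_t=0$} $b^j_t=b^j_0$ and $c^j_t=0$
\Else
\State Find $\gamma^j_t\in\R$ such that $r^j_t=R^j_t+\eta_j(\gamma^j_t\one-m^j_t)$ satisfies $\|[r^j_t]_+\|_q=\|R^j_t\|_q$
\State $b^j_t=\beta([r^j_t]_+)$ and $c^j_t=\gamma^j_t-\ip{b^j_t}{m^j_t}$
\EndIf
\EndFor
\State Play $x_t=x(b_t)$ and observe $\ell_t$
\For{$j\in\J$, children before parents}
\State $\ell^j_{t,a}=\ell_{t,ja}+\sum_{i\in\C_{ja}}\big(\ip{b^i_t}{\ell^i_t}+\lambda c^i_t\big)$ for $a\in\A_j$\label{line:loss}
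\State $f^j_t=\big(\ip{b^j_t}{\ell^j_t}+c^j_t\big)\one-\ell^j_t$ and $S^j_t=[R^j_t+\eta_jf^j_t]_+$
\State $R^j_{t+1}=\big(1+\lambda\eta_jc^j_t/\|S^j_t\|_q\big)S^j_t$, or $R^j_{t+1}=0$ if $S^j_t=0$\label{line:grow}
\EndFor
\EndFor
\end{algorithmic}
\end{algorithm}

The number $\gamma^j_t$ exists and is unique: as a function of $\gamma$, the norm of the positive part is continuous, ranges over $[0,\infty)$, and increases strictly once it is positive. For $q=2$ it can be found in linear time~\cite{ZAS25}, so an iteration costs $O(n)$ operations besides the loss evaluation. For $q>2$ we assume that this scalar equation is solved exactly.

We now establish three properties of Algorithm~\ref{alg:main}.

\emph{Infoset stepsize invariance.} The stepsizes have no effect, and each subtree is insensitive to the scale of its own losses.

\begin{proposition}\label{prop:invariance}
The iterates of Algorithm~\ref{alg:main} do not depend on $(\eta_j)_{j\in\J}$. Moreover, $(b^j_t)_{t\ge1}$ depends on the losses and predictions only through their coordinates in the subtree rooted at $j$, and is unchanged if all these coordinates are multiplied by the same positive constant.
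\end{proposition}
\begin{proof}
The map $\beta$ is invariant under positive scaling, so $R^j_t/\eta_j$, $r^j_t/\eta_j$ and $S^j_t/\eta_j$ obey the recursion with all stepsizes equal to one. The computation at $j$ uses only the subtree rooted at $j$. Suppose that its inputs are multiplied by $s>0$. By induction on $t$, and from the leaves upward, the quantities $m^i_t,\gamma^i_t,r^i_t,c^i_t,\ell^i_t,f^i_t,S^i_t,R^i_t$ in the subtree are multiplied by $s$, and $b^i_t$ is unchanged.
\end{proof}

From now on $\eta_j=1$, and we also allow initial vectors $R^j_1\ge0$ other than zero. We write
\[
\rho^j_t=\|R^j_t\|_q,\qquad \delta^j_t=\|S^j_t\|_q-\rho^j_t,\qquad \epsilon^j_t=\spn(\ell^j_t-m^j_t),
\]
so that $\rho^j_{t+1}=\rho^j_t+\delta^j_t+\lambda c^j_t$. We put $\hat b^j_t=\beta(R^j_t)$, with $\hat b^j_t=b^j_0$ if $R^j_t=0$. The superscript $j$ is dropped when a single infoset is considered.

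\emph{Local stability.} The next lemma holds for arbitrary local predictions and losses, and is proved in Appendix~\ref{app:local}. For $q=2$, the estimates are essentially those of~\cite{ZAS25}, except for the bound on $b_t-\hat b_{t+1}$, which is from~\cite{SK26}.

\begin{lemma}\label{lem:local}
If $\rho_t>0$, then:
\begin{enumerate}
\item[(a)] $c_t=D(b_t,R_t)\in[0,\rho_t]$, and $\gamma_t\le\ip{b}{m_t}+D(b,R_t)$ for every distribution $b$. In particular, $\gamma_t\le\ip{\hat b_t}{m_t}$.
\item[(b)] $0\le D(b_t,S_t)\le\delta_t$ and $(\rho_t+\delta_t)^2\le\rho_t^2+\alpha\epsilon_t^2$.
\item[(c)] $\|b_t-\hat b_t\|_1^2\le8\alpha\, c_t/\rho_t$ and $\|b_t-\hat b_{t+1}\|_1^2\le8\alpha\,\delta_t/(\rho_t+\delta_t)$.
\end{enumerate}
\end{lemma}

Thus $c_t,\delta_t\ge0$ in all rounds, and $\rho_t$ is nondecreasing. Let $\tau_j$ be the first round $t\ge1$ with $\rho^j_{t+1}>0$, or $\infty$ if there is none. When $\tau_j<\infty$, let $\sigma_j=\rho^j_{\tau_j+1}$.

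\emph{Regret over the treeplex.} The following inequality shows what the charges achieve. It too holds for arbitrary local predictions.

\begin{proposition}\label{prop:regret}
For every $x\in\T$ and $T\ge1$,
\[
\sum_{t=1}^T\ip{x_t-x}{\ell_t}\le\sum_{j\in\J}x_{p_j}\Big(\rho^j_1+\sum_{t=1}^T\delta^j_t\Big)-\sum_{t=1}^T\sum_{j\in\J}\big(\lambda\, x_{t,p_j}+(1-2\lambda)\,x_{p_j}\big)\,c^j_t.
\]
\end{proposition}
\begin{proof}
Let $V^j_t=\ip{b^j_t}{\ell^j_t}+\lambda c^j_t$. Apply \eqref{eq:telescope} with these values, once at $x$ and once at $x_t$, and subtract:
\[
\ip{x_t-x}{\ell_t}=\sum_{j,a}x_{ja}(V^j_t-\ell^j_{t,a})-\lambda\sum_jx_{t,p_j}c^j_t.
\]
We have $V^j_t-\ell^j_{t,a}=f^j_{t,a}-(1-\lambda)c^j_t$. Since $R^j_{t+1}\ge S^j_t\ge R^j_t+f^j_t$ coordinatewise,
\[
\sum_{t=1}^Tf^j_{t,a}\le\rho^j_{T+1}=\rho^j_1+\sum_{t=1}^T(\delta^j_t+\lambda c^j_t).
\]
Sum the first display over $t$, and use $\sum_ax_{ja}=x_{p_j}$.
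\end{proof}

\begin{remark}[Comparison with dilated regularizers and adaptive stepsizes]
Passing a regularized value to the parent is how mirror descent with a dilated distance-generating function is computed~\cite{HGPS10,FKS19}. There the local weights are fixed in advance, while here they are the norms $\rho^j_t$. Line~\ref{line:grow} spends part of the negative term of the regret bound to slow the learner down. This is similar in spirit to cautious optimism~\cite{SPF25}, which slows down learners whose regret is very negative.
\end{remark}

\section{Instantiations of Algorithm~\ref{alg:main}}
We study the two endpoints, $\lambda=1/2$ and $\lambda=0$.

\paragraph{An explicit rate: \charged.}
We call \charged{} the instance with $\lambda=1/2$, $m_1=0$ and $m_t=\ell_{t-1}$. It keeps the usual guarantee when the opponent is arbitrary.

\begin{proposition}\label{prop:adversarial}
If the first player runs \charged{} from $R_1=0$, then $\Reg_1^T\le5\Lambda\sqrt{\alpha T}$ against every sequence $y_1,\dots,y_T\in\cY$.
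\end{proposition}

In self-play, the difficulty is that the first nonzero norm $\sigma_j$ may be far smaller than the scale $L_j$. Let $\kappa_j=\max\{1,L_j/\sigma_j\}$, with $\kappa_j=1$ if $\tau_j=\infty$, and let
\[
\kappa=\prod_{j\in\I}\kappa_j^{L_j/\Lambda}
\]
be their weighted geometric mean. This number is finite and does not depend on $T$. Because of line~\ref{line:grow}, an infoset that keeps moving sees its norm grow geometrically. As a result, $\kappa$ enters our bound only through the square root of its logarithm.

\begin{theorem}\label{th:main}
Consider any game \eqref{eq:game}. Let both players run \charged, from any $b_0$ and from $R_1=0$, or more generally from vectors with $\rho^j_1\le L_j$. Then, for every $T\ge1$,
\[
\max\big\{\Reg_1^T,\ \Reg_2^T,\ T\cdot\Gap(\bar z_T)\big\}\le10\,\alpha H\Lambda\sqrt{\log_2(64\,\alpha H\kappa)}.
\]
\end{theorem}

Both results are proved in Appendix~\ref{app:main}. Either of the following two initializations removes the dependence on $\kappa$.

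\emph{Random start.} The players keep $R_1=0$ and draw $x(b_0)$ independently and uniformly from their treeplexes. Equivalently, the $b^j_0$ are independent Dirichlet vectors with parameters $(1+\dim\T_{ja})_{a\in\A_j}$.

\emph{Deterministic opening.} Each player fixes a default action at every infoset. For each sequence $s$, including $\varnothing$, consider the pure strategy that takes the actions of $s$ and the default actions elsewhere. During $n+1$ preliminary rounds, each player plays all these strategies, with repetitions if needed. Let $\hat L_j$ be the largest value of $\max_{\xi,\xi'\in\T_j}\ip{\xi-\xi'}{\ell}$ over the losses $\ell$ that it observes. Computing these values takes one bottom-up pass per round. The player then starts \charged{} from $R^j_1=\eta_j\hat L_j\one/\|\one\|_q$. Proposition~\ref{prop:invariance} still holds, since $\hat L_j$ is a positively homogeneous function of the losses in the subtree rooted at $j$.

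\begin{corollary}\label{cor:uniform}
Let $\Reg^*=\sup_{T\ge1}\max\{\Reg_1^T,\Reg_2^T,T\cdot\Gap(\bar z_T)\}$ for \charged{} in self-play.
\begin{enumerate}
\item[(i)] With the random start, $\mathbb E[\Reg^*]\le10\,\alpha H\Lambda\sqrt{\log_2\big(128\,\alpha H(4en)^3\big)}$.
\item[(ii)] After the deterministic opening, $\Reg^*\le10\,\alpha H\Lambda\sqrt{\log_2\big(64\,\alpha H(2n+1)\big)}$. Counting the opening rounds adds at most $(n+1)\Lambda$.
\end{enumerate}
For $q=\max\{2,2\ln A\}$, both bounds on $\Reg^*$ are $O(H\Lambda\log A\sqrt{\log n})$.
\end{corollary}

The proof is in Appendix~\ref{app:uniform}. For a fixed betting tree, the number of cards affects these bounds only through $\sqrt{\log n}$. In the special case of matrix games, the optimistic Hedge dynamics of~\cite{TLI26} have a bound that is smaller by a factor of $\sqrt{\log n}$.

\paragraph{No charges: \irp.}
For $\lambda=0$, the vectors $\ell^j_t$ are the ordinary counterfactual losses, so Algorithm~\ref{alg:main} is an instance of CFR. For $q=2$, its local learner is exactly \alg{IR-PRM}~\cite{ZAS25}, written for losses. We consider three rules for the local predictions, with $\ell_0=0$ and $\ell^j_0=0$:
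\begin{itemize}
\item[(P1)] $m^j_t=\ell^j_{t-1}$, the previous-loss rule studied in~\cite{SK26};
\item[(P2)] $m^j_t$ is the counterfactual loss when both players use $\hat b_t$, the extragradient rule of~\cite{ZAS25};
\item[(P3)] $m^j_t$ is given by line~\ref{line:pred} with $m_t=\ell_{t-1}$.
\end{itemize}
By \emph{alternation} we mean that the second player's loss in round $t$ is $-M^\top x_{t+1}$.

\begin{theorem}\label{th:cfr}
Consider any game \eqref{eq:game}. Let both players run Algorithm~\ref{alg:main} with $\lambda=0$, any $q\ge2$ and any initialization. Suppose that they use one of (P1)--(P3) with simultaneous updates, or (P1) with alternation. Then $\sup_t\rho^j_t<\infty$ at every infoset, both players' regrets are bounded above, and
\[
\Gap(\bar z_T)=O(1/T),\qquad\sum_{t\ge1}\Gap(z_t)^4<\infty.
\]
In particular, the distance from $z_t$ to the set of Nash equilibria tends to zero. The constants depend on the game, on $q$ and on the initialization.
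\end{theorem}

Proposition~\ref{prop:regret} now gives no control over the movement at infosets that the comparator avoids. The proof, in Appendix~\ref{app:cfr}, handles the two effects of this movement separately. The effect on the opponent is limited by strict complementarity, since the player pays a fixed price for each unit of probability sent to such an infoset. The effect on the player's own ancestor infosets is not weighted by that probability. For it we show that the local \emph{value} varies no more than the local losses do, however much the local strategy moves.

\section{Conclusion}
Infoset stepsize invariance and an $O(1/T)$ rate can be obtained together in every zero-sum EFG. With movement costs and a suitable start, the constant is explicit and governed by the counterfactual ranges of the infosets. We have not shown that the constant for unmodified \irp{} is polynomial, nor that the factor $\sqrt{\log\kappa}$ can be removed from Theorem~\ref{th:main} for every start. Theorem~\ref{th:cfr} gives a best-iterate rate of $O(T^{-1/4})$ in all games, compared with the $O(T^{-1/2})$ known under full reach. Our results are theoretical, and the practical effect of the charges remains to be measured.

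\appendix

\section{Proof of Lemma~\ref{lem:local}}\label{app:local}
We use two standard facts for $q\ge2$~\cite{BCL94}. The function $\frac12\|\cdot\|_{q'}^2$ is $\frac1{q-1}$-strongly convex with respect to $\|\cdot\|_{q'}$, and $\frac12\|\cdot\|_q^2$ is $(q-1)$-smooth with respect to $\|\cdot\|_q$. Note also that $\|b\|_{q'}\le1$ for every distribution $b$.

(a) For every distribution $b$, H\"older's inequality gives
\[
\ip{b}{R_t}+\gamma_t-\ip{b}{m_t}=\ip{b}{r_t}\le\ip{b}{[r_t]_+}\le\rho_t\|b\|_{q'},
\]
with equality for $b=b_t$. This proves the bound on $\gamma_t$ and the formula for $c_t$. Finally, $D(b_t,R_t)\le\rho_t$ and $D(\hat b_t,R_t)=0$.

(b) Let $g=(\ell_t-m_t)-\ip{b_t}{\ell_t-m_t}\one$. Then $S_t=[r_t-g]_+$, $\ip{b_t}{g}=0$ and $\|g\|_q\le A^{1/q}\epsilon_t$. Therefore
\[
\ip{b_t}{S_t}\ge\ip{b_t}{r_t-g}=\rho_t\|b_t\|_{q'},
\]
so $0\le D(b_t,S_t)\le\|b_t\|_{q'}\delta_t$. This gives $\delta_t\ge0$ and the first claim. Next, $S_t\le|[r_t]_+-g|$ coordinatewise. The gradient of $\|\cdot\|_q^2$ at $[r_t]_+$ is proportional to $b_t$, and hence orthogonal to $g$. Smoothness gives $\|S_t\|_q^2\le\rho_t^2+(q-1)\|g\|_q^2\le\rho_t^2+\alpha\epsilon_t^2$.

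(c) Since $\hat b_{t+1}=\beta(S_t)$, by (a) and (b) it suffices to prove
\begin{equation}\label{eq:pinsker}
\|b-\beta(R)\|_1^2\le8\alpha\,D(b,R)/\|R\|_q
\end{equation}
for every distribution $b$ and nonzero $R\ge0$. Let $v$ and $w$ be $b$ and $\beta(R)$ rescaled to unit $q'$-norm. The gradient of $\frac12\|\cdot\|_{q'}^2$ at $w$ is $u=R/\|R\|_q$, and $\ip uw=1$. Strong convexity gives $\|v-w\|_{q'}^2\le2(q-1)(1-\ip uv)$. Moreover,
\[
\|b-\beta(R)\|_1=\Big\|\frac v{\|v\|_1}-\frac w{\|w\|_1}\Big\|_1\le\frac{2\|v-w\|_1}{\|v\|_1}\le2\|b\|_{q'}A^{1/q}\|v-w\|_{q'}.
\]
Now \eqref{eq:pinsker} follows from $\|b\|_{q'}(1-\ip uv)=D(b,R)/\|R\|_q$. \qed

\section{Proofs of Proposition~\ref{prop:adversarial} and Theorem~\ref{th:main}}\label{app:main}
We first bound the growth of the local norms.

\begin{lemma}\label{lem:growth}
Let a player run \charged{} against any opponent. At each infoset $j$, we have $\epsilon_t\le2L_j$ and $\spn(\ell^j_t)\le3L_j$. For all $w_1,\dots,w_T\in[0,1]$,
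\[
\sum_{t=1}^Tw_t\delta_t\le3\sqrt\alpha\,L_j+\Big(\alpha\sum_{t=2}^Tw_t\epsilon_t^2\Big)^{1/2}.
\]
\end{lemma}
\begin{proof}
The same charges appear in lines~\ref{line:pred} and~\ref{line:loss}, so
\begin{equation}\label{eq:error}
\ell^j_{t,a}-m^j_{t,a}=\ip{\xi^{ja}(b_t)}{\ell_t-m_t}.
\end{equation}
This gives $\epsilon_t\le2L_j$. By Lemma~\ref{lem:local}(a), the reported value $\ip{b^i_t}{m^i_t}+\lambda c^i_t$ lies between the smallest and largest entries of $m^i_t$; this is also true when $R^i_t=0$. By induction from the leaves, $m^j_{t,a}$ lies between the minimum and maximum of $\ip{\cdot}{m_t}$ on $\T_{ja}$. Hence $\spn(m^j_t)\le L_j$ and $\spn(\ell^j_t)\le3L_j$.

For $t<\tau_j$ we have $\delta_t=0$. For $t=\tau_j$, either $\rho_t=0$ and $\delta_t\le A^{1/q}\spn(\ell^j_t)$, or $\rho_t>0$ and $\delta_t\le\sqrt\alpha\,\epsilon_t$. In both cases $\delta_t\le3\sqrt\alpha L_j$. For $t>\tau_j$, put $s_t=\sum_{\tau_j<u\le t}w_u\delta_u$. Then $s_{t-1}\le\rho_t$, so Lemma~\ref{lem:local}(b) gives
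\[
s_t^2-s_{t-1}^2\le w_t\delta_t(2\rho_t+\delta_t)\le\alpha w_t\epsilon_t^2.
\]
Summing over $\tau_j<t\le T$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:adversarial}]
By Proposition~\ref{prop:regret} and Lemma~\ref{lem:growth}, the regret is at most $\sum_j\sqrt\alpha\,L_j(3+2\sqrt T)\le5\Lambda\sqrt{\alpha T}$.
\end{proof}

We turn to self-play. If $L_j=0$, then $\rho^j_1=0$ and $\spn(\ell^j_t)=0$ for all $t$. Thus $R^j_t$, $c^j_t$ and $\delta^j_t$ always vanish and $b^j_t$ is constant. We omit these infosets from the sums in this appendix. The next lemma bounds prediction errors by movement, with each infoset measured on its own scale.

\begin{lemma}\label{lem:coupling}
For every $t\ge2$ and $w\in\cX\times\cY$,
\[
\sum_{k\in\I}w_{p_k}\frac{(\epsilon^k_t)^2}{L_k}\le H^2\sum_{j\in\I}z_{t,p_j}L_j\,\|b^j_t-b^j_{t-1}\|_1^2.
\]
\end{lemma}
\begin{proof}
By symmetry, it suffices to prove the inequality with $k$ ranging over the second player's infosets and $j$ over the first player's. Put $d_j=\|b^j_t-b^j_{t-1}\|_1$. The positive and negative parts of $b^j_t-b^j_{t-1}$ each have mass $d_j/2$. By \eqref{eq:difference} and convexity of $\T_j$,
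\[
x_t-x_{t-1}=\frac12\sum_jx_{t,p_j}d_ju_j\qquad\text{for some }u_j\in\T_j-\T_j.
\]
By \eqref{eq:error}, $\epsilon^k_t=\ip{x_t-x_{t-1}}{Mv_k}$ for some $v_k\in\T_k-\T_k$. Let $W_{jk}=|\ip{u_j}{Mv_k}|$.

Group the infosets $j$ into at most $H$ levels according to their number of ancestors. At all infosets of one level, we may replace the continuation strategies of $x_t$ by arbitrary elements of $\T_j$ and remain in $\cX$. So, for any choice of signs, the sum of $\pm x_{t,p_j}u_j$ over one level belongs to $\cX-\cX$. Since $|\ip{x}{Mv_k}|\le L_k$ for all $x\in\cX$, we get the first of the bounds
\[
\sum_jx_{t,p_j}W_{jk}\le2HL_k,\qquad\sum_kw_{p_k}W_{jk}\le2HL_j.
\]
The second follows in the same way. By Cauchy--Schwarz,
\[
(\epsilon^k_t)^2\le\frac14\Big(\sum_jx_{t,p_j}d_jW_{jk}\Big)^2\le\frac{HL_k}2\sum_jx_{t,p_j}d_j^2W_{jk}.
\]
Multiply by $w_{p_k}/L_k$ and sum over $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
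Fix $T$, and define the total growth, cost and movement by
\begin{gather*}
\Gamma=\max_{w_1,\dots,w_T\in\cX\times\cY}\ \sum_{t=1}^T\sum_{j\in\I}w_{t,p_j}\delta^j_t,\qquad
C=\sum_{t=1}^T\sum_{j\in\I}z_{t,p_j}c^j_t,\\
Q=\sum_{t=2}^T\sum_{j\in\I}z_{t,p_j}L_j\|b^j_t-b^j_{t-1}\|_1^2.
\end{gather*}

\emph{Step 1: growth controls regret and cost.} By Proposition~\ref{prop:regret} with $\lambda=1/2$, each regret is at most $\Lambda+\Gamma$, and their sum is at most $\Lambda+\Gamma-C/2$. In view of \eqref{eq:folk}, it suffices to bound $\Lambda+\Gamma$, and we also have
\begin{equation}\label{eq:C}
C\le2\Lambda+2\Gamma.
\end{equation}

\emph{Step 2: movement controls growth.} Let $(w_t)$ attain $\Gamma$. Apply Lemma~\ref{lem:growth}, then Cauchy--Schwarz over $j$, then Lemma~\ref{lem:coupling}:
\begin{equation}\label{eq:Gamma}
\Gamma\le3\sqrt\alpha\,\Lambda+\Big(\alpha\Lambda\sum_{t=2}^T\sum_{j\in\I}w_{t,p_j}\frac{(\epsilon^j_t)^2}{L_j}\Big)^{1/2}\le3\sqrt\alpha\,\Lambda+H\sqrt{\alpha\Lambda Q}.
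\end{equation}

\emph{Step 3: cost and growth control movement.} The term $\|b^j_t-b^j_{t-1}\|_1^2$ is zero for $2\le t\le\tau_j$ and at most $4$ for $t=\tau_j+1$. For later rounds, insert $\hat b^j_t$ between the two strategies and use Lemma~\ref{lem:local}(c). This gives
\begin{equation}\label{eq:Qsum}
Q\le4\Lambda+16\alpha\sum_{j\in\I}\ \sum_{\tau_j<t\le T}L_j\Big(z_{t,p_j}\frac{c^j_t}{\rho^j_t}+z_{t+1,p_j}\frac{\delta^j_t}{\rho^j_t+\delta^j_t}\Big).
\end{equation}
As in~\cite{TLI26,SK26}, we split the rounds at a threshold that appears only in the analysis. Let $\theta=32\alpha H$. The terms of the double sum with $\rho^j_t\ge\theta L_j$ total at most $(C+\Gamma)/\theta$.

For fixed $j$, the remaining rounds, if any, form an interval that starts at $\tau_j+1$. Let $\phi_t=c_t/\rho_t+\delta_t/(\rho_t+\delta_t)\in[0,2]$. Then
\[
\frac{\rho_{t+1}}{\rho_t}=1+\frac{\delta_t}{\rho_t}+\frac{c_t}{2\rho_t}\ge1+\frac{\phi_t}2\ge2^{\phi_t/2}.
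\]
On this interval the norm starts at $\sigma_j$ and stays below $\theta L_j$. So the sum of $\phi_t$ over all its rounds but the last is at most $2\log_2(\theta\kappa_j)$, and the full sum is at most $2\log_2(2\theta\kappa_j)$. Put $K=\log_2(2\theta\kappa)=\log_2(64\alpha H\kappa)\ge7$. By \eqref{eq:Qsum}, the definition of $\kappa$, and \eqref{eq:C},
\begin{equation}\label{eq:Q}
Q\le4\Lambda+32\alpha\Lambda K+\frac{2\Lambda+3\Gamma}{2H}.
\end{equation}

\emph{Step 4: conclusion.} Let $B=\alpha H\Lambda$. Square \eqref{eq:Gamma}, insert \eqref{eq:Q}, and use $\alpha\ge2$ and $H\ge1$:
\begin{align*}
\Gamma^2\le18\alpha\Lambda^2+2\alpha H^2\Lambda Q
&\le18\alpha\Lambda^2+8\alpha H^2\Lambda^2+64KB^2+B(2\Lambda+3\Gamma)\\
&\le(14+64K)B^2+3B\Gamma\ \le\ 66KB^2+3B\Gamma.
\end{align*}
Hence $\Gamma\le(3+\sqrt{66K})B$, and $\Lambda+\Gamma\le(3.5+\sqrt{66K})B\le10B\sqrt K$.
\end{proof}

\section{Proof of Corollary~\ref{cor:uniform}}\label{app:uniform}
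We need an elementary anti-concentration estimate.

\begin{lemma}\label{lem:anti}
Let $Z$ be uniform on a polytope $P$ of dimension at most $n$, and let $h$ be affine and not identically zero on $P$. Then $\mathbb E\ln\big(\max_P|h|/|h(Z)|\big)\le\ln(4en)$.
\end{lemma}
\begin{proof}
The case $\dim P=0$ is trivial, so let $d=\dim P\ge1$. Normalize so that $\max_P|h|=h(v)=1$ at a vertex $v$. Decompose $P$ into pyramids with apex $v$, and write $Z=v+s(w-v)$ with $w$ on a base. Given $w$, the variable $s\in[0,1]$ has density $ds^{d-1}\le n$, and $h(Z)=1-s(1-h(w))$. For $u\le1/2$, the event $|h(Z)|\le u$ requires $1-h(w)\ge1/2$, and then confines $s$ to an interval of length at most $4u$. Thus $\mathbb P(|h(Z)|\le u)\le4nu$ for all $u>0$. The expectation is at most $\int_0^\infty\min\{1,4ne^{-r}\}\,dr=\ln(4en)$.
\end{proof}

\begin{proof}[Proof of (i)]
The map $(b^j,(\xi_a)_a)\mapsto\sum_ab^j_a\xi_a$, with $\xi_a\in\T_{ja}$, parametrizes $\T_j$ with Jacobian proportional to $\prod_a(b^j_a)^{\dim\T_{ja}}$. Also, $\T_{ja}$ is a translate of the product of the $\T_i$, $i\in\C_{ja}$, and similarly for $\T$. By induction, a uniform point of $\T$ has the independent Dirichlet components described in the text, and each $\xi^{ja}(b_0)$ is uniform on $\T_{ja}$.

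Fix an infoset with $L_j>0$, say of the first player. The maximum defining $L_j$ is attained at pure continuation strategies. If they begin with the same action, compare both with a third one that begins with another action. In either case, there are $a\ne a'$, $\xi\in\T_{ja}$ and $\xi'\in\T_{ja'}$ such that $h_1(y)=\ip{\xi-\xi'}{My}$ satisfies $\max_\cY|h_1|\ge L_j/2$.

There are no charges in round one, so $\ell^j_{1,a}=\ip{\xi^{ja}(b_0)}{My_1}$. We apply Lemma~\ref{lem:anti} three times.
\begin{enumerate}
\item Apply it to $h_1$ at the uniform point $y_1$.
\item Given $y_1$, apply it to $h_2(\zeta,\zeta')=\ip{\zeta-\zeta'}{My_1}$ on $\T_{ja}\times\T_{ja'}$, at the uniform point $(\xi^{ja}(b_0),\xi^{ja'}(b_0))$. Here $\max|h_2|\ge|h_1(y_1)|$, and the sampled value is $\ell^j_{1,a}-\ell^j_{1,a'}$.
\item Given $\ell^j_1$, apply it to $h_3(b)=\ip{b}{\ell^j_1}-\min_{a''}\ell^j_{1,a''}$ at $b^j_0$. This is allowed because $b^j_0$ is independent of $\ell^j_1$ and has the law of a uniform point in a simplex of dimension $\dim\T_j\le n$ whose coordinates are summed in blocks. Here $\max h_3=\spn(\ell^j_1)\ge|\ell^j_{1,a}-\ell^j_{1,a'}|$.
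\end{enumerate}
Almost surely $\rho^j_2\ge h_3(b^j_0)>0$, so $\sigma_j=\rho^j_2$. Therefore $\kappa_j$ is at most twice the product of the three ratios controlled by Lemma~\ref{lem:anti}, and $\mathbb E\ln\kappa_j\le\ln(2(4en)^3)$. The same bound holds for the weighted average $\mathbb E\ln\kappa$. Theorem~\ref{th:main} and Jensen's inequality give (i).
\end{proof}

\begin{proof}[Proof of (ii)]
Let $y^{[s]}$ be the second player's opening strategy for the sequence $s$. Taking $b'$ to be the default strategy in \eqref{eq:difference}, we get, for every $y\in\cY$,
\[
y=y^{[\varnothing]}+\sum_{k,a}y_{ka}\big(y^{[ka]}-y^{[p_k]}\big).
\]
The absolute values of the coefficients sum to at most $2n+1$. Hence $L_j/(2n+1)\le\hat L_j\le L_j$ at each infoset of the first player, and symmetrically for the second. So $\rho^j_1=\hat L_j\le L_j$ and $\kappa\le2n+1$, and Theorem~\ref{th:main} applies. In any single round, the two players' instantaneous regrets are nonnegative and sum to at most $\Lambda$, which bounds the cost of the opening.
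\end{proof}

\section{Proof of Theorem~\ref{th:cfr}}\label{app:cfr}
Throughout this appendix $\lambda=0$, so $R_{t+1}=[R_t+f_t]_+$ and $\delta_t=\rho_{t+1}-\rho_t$. We first choose the comparator.

\begin{lemma}\label{lem:strict}
There are an equilibrium $z^*=(x^*,y^*)$ and $\nu>0$ such that, with $\I_0=\{j\in\I\mid z^*_{p_j}=0\}$,
\[
\ip{x}{My^*}-\ip{x^*}{My}\ge\nu\sum_{j\in\I_0}z_{p_j},\qquad\forall z=(x,y)\in\cX\times\cY.
\]
\end{lemma}
\begin{proof}
By strict complementarity~\cite{GT56}, every matrix game has an equilibrium in which each pure strategy of probability zero does strictly worse than the value against the opponent's equilibrium strategy. Apply this to the matrix game on the vertices of $\cX$ and $\cY$. Let $x^*,y^*$ be the resulting mixtures and $v$ the value.

Every vertex $x$ satisfies $\ip{x}{My^*}\ge v$. If $x_{p_j}>0$ for some $j\in\I_0$, then $x$ has probability zero, so the inequality is strict. For small $\nu>0$, it follows that $\ip{x}{My^*}-v\ge\nu\sum_jx_{p_j}$ at all vertices, where $j$ ranges over the first player's infosets in $\I_0$. This extends to $\cX$ by linearity. Add the analogous inequality for the second player.
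\end{proof}

The next lemma concerns a single learner. It bounds the gain from the prediction step by a maximal average of the past variation of the losses.

\begin{lemma}\label{lem:maximal}
Consider one infoset with $R_1\ne0$ and arbitrary local predictions $m_t$ and losses $\ell_t$. With $\ell_0=0$, define
\[
v_t=\spn(m_t-\ell_{t-1})+\spn(\ell_t-m_t),\qquad\mu_t=\max_{1\le K\le t}\frac1K\sum_{s=t-K+1}^tv_s.
\]
Then, for every $t$,
\[
0\le\ip{\hat b_t-b_t}{m_t}\le128\alpha\mu_t,\qquad
\ip{b_t}{\ell_t}-\min_a\ell_{t,a}\le9\mu_t+8\sqrt{\rho_t\mu_t}.
\]
\end{lemma}
\begin{proof}
\emph{Step 1: the increments $f_s$ cannot rise quickly.} On the support of $\hat b_{s+1}$ we have $f_s=R_{s+1}-R_s$. By H\"older's inequality,
\[
\ip{\hat b_{s+1}}{f_s}\ge\|\hat b_{s+1}\|_{q'}(\rho_{s+1}-\rho_s)\ge0.
\]
Since $f_s+\ell_s$ is a multiple of $\one$, this says that $\ip{\hat b_{s+1}}{\ell_s}-\ell_{s,a}\le f_{s,a}$ for every $a$. Using $\gamma_{s+1}\le\ip{\hat b_{s+1}}{m_{s+1}}$, we obtain
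\begin{equation}\label{eq:onesided}
f_{s+1,a}\le\gamma_{s+1}-m_{s+1,a}+\epsilon_{s+1}\le\ip{\hat b_{s+1}}{\ell_s}-\ell_{s,a}+v_{s+1}\le f_{s,a}+v_{s+1}.
\end{equation}

\emph{Step 2: all actions in the support are nearly optimal.} Fix $t$, and write $\mu=\mu_t$ and $\rho=\rho_t$. Let $a^*$ minimize $m_t$, let $a$ maximize $m_t$ on the support of $R_t$, and put $G=m_{t,a}-m_{t,a^*}$. We claim that
\begin{equation}\label{eq:G}
G\le8\mu\qquad\text{or}\qquad G^2\le64\rho\mu.
\end{equation}
Suppose $G>8\mu$. Since $G\le\spn(m_t)\le\sum_{s\le t}v_s\le t\mu$, we have $\mu>0$. The integer $K=\lfloor G/(8\mu)\rfloor\ge1$ satisfies $G/(16\mu)\le K\le t/8$. Consider the windows
\[
I_1=\{t-2K,\dots,t-K-1\},\qquad I_2=\{t-K,\dots,t-1\}.
\]
For $s\in I_1\cup I_2$ we have $\spn(m_t-\ell_s)\le\sum_{u=s+1}^tv_u\le2K\mu$, so
\begin{equation}\label{eq:window}
f_{s,a^*}-f_{s,a}=\ell_{s,a}-\ell_{s,a^*}\ge G-2K\mu.
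\end{equation}
The sum of $f_{s,a^*}$ over either window is at most $\rho$, because $f_s\le R_{s+1}-R_s$ and the entries of $R_s$ lie in $[0,\rho]$ for $s\le t$. There are two cases.
\begin{itemize}
\item Suppose that $f_{s,a}>0$ for some $s\in I_2$. By \eqref{eq:onesided}, $f_{s,a}\ge-2K\mu$ for all $s\in I_1$. Summing \eqref{eq:window} over $I_1$ gives $K(G-4K\mu)\le\rho$.
\item Otherwise, $R_{s,a}$ is nonincreasing for $t-K\le s\le t$. It ends at $R_{t,a}>0$, so it is never truncated on $I_2$, and $\sum_{s\in I_2}f_{s,a}=R_{t,a}-R_{t-K,a}\ge-\rho$. Summing \eqref{eq:window} over $I_2$ gives $K(G-2K\mu)\le2\rho$.
\end{itemize}
Since $4K\mu\le G/2$, both cases give $2\rho\ge KG/2\ge G^2/(32\mu)$. This proves \eqref{eq:G}.

\emph{Step 3: conclusion.} Let $d=\ip{\hat b_t-b_t}{m_t}$. Lemma~\ref{lem:local}(a) gives
\[
m_{t,a^*}\le\ip{b_t}{m_t}\le\gamma_t\le\ip{\hat b_t}{m_t}\le m_{t,a^*}+G.
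\]
So $0\le c_t\le d\le G$, and $\ip{b_t}{\ell_t}-\min_{a'}\ell_{t,a'}\le G+\epsilon_t\le G+\mu$. With \eqref{eq:G}, this proves the second assertion, and also the first when $G\le8\mu$.

Now suppose $G^2\le64\rho\mu$. An action $a'$ in the support of $b_t$ has $R_{t,a'}>0$ or $m_{t,a'}<\gamma_t$. Hence, on the supports of $b_t$ and $\hat b_t$, the entries of $m_t$ lie in an interval of length $G$. By Lemma~\ref{lem:local}(c),
\[
d^2\le\frac{G^2}4\|\hat b_t-b_t\|_1^2\le\frac{2\alpha G^2c_t}\rho\le128\alpha\mu\,d.\qedhere
\]
\end{proof}

We will combine this lemma with the Hardy--Littlewood maximal inequality~\cite{HL30}: for any nonnegative sequence $(v_t)$, with $\mu_t$ defined as above,
\begin{equation}\label{eq:HL}
\sum_{t=1}^T\mu_t^2\le4\sum_{t=1}^Tv_t^2.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:cfr}]
Here $O(\cdot)$ hides constants that may depend on the run, for instance through the $\sigma_j$, but not on $T$. All local losses and predictions are bounded, because they are counterfactual losses or zero. Let $\hat z_t$ be the sequence form of $\hat b_t$, and put
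\[
P_T=1+\sum_{t=1}^T\big(\|z_t-\hat z_t\|_2^2+\|z_t-\hat z_{t+1}\|_2^2\big).
\]
Call a sequence $(u_t)$ of numbers or vectors \emph{controlled} if $\sum_{t\le T}\|u_t\|_2^2=O(P_T)$. Sums of controlled sequences are controlled, and changing finitely many terms does not matter. Steps 1--3 treat simultaneous updates.

\emph{Step 1: all local variations are controlled.} We prove the following for each $j$, by induction from the leaves.
\begin{enumerate}
\item[(A)] The sequences $\ell^j_t-m^j_t$ and $m^j_t-\ell^j_{t-1}$ are controlled, and $\rho^j_{T+1}=O(\sqrt{P_T})$.
\item[(B)] The differences between the four numbers
\[
\ip{b^j_{t-1}}{\ell^j_{t-1}},\qquad\ip{\hat b^j_t}{m^j_t},\qquad\ip{b^j_t}{m^j_t},\qquad\ip{b^j_t}{\ell^j_t}
\]
are controlled.
\end{enumerate}
Say that $j$ belongs to the first player. Under each of (P1)--(P3), each of $\ell^j_{t-1,a}$, $m^j_{t,a}$ and $\ell^j_{t,a}$ is the $(j,a)$ coordinate of $My_{t-1}$, $M\hat y_t$ or $My_t$, plus one of the four numbers in (B) for each child $i\in\C_{ja}$. So (B) at the children gives the first part of (A). Summing Lemma~\ref{lem:local}(b) over $t>\tau_j$ gives the second part.

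If $\tau_j=\infty$, then $b^j_t=\hat b^j_t=b^j_0$ for all $t$, and (B) follows from (A). Otherwise, Lemma~\ref{lem:local}(c) gives
\begin{equation}\label{eq:post}
\sum_{t\le T}\|b^j_t-\hat b^j_{t+1}\|_1^2\le4+8\alpha\rho^j_{T+1}/\sigma_j=O(\sqrt{P_T}).
\end{equation}
Together with (A), this controls the difference between the first two numbers. For the second and third, apply Lemma~\ref{lem:maximal} and \eqref{eq:HL} to the run that starts in round $\tau_j+1$. Its sequence $(v_t)$ is controlled by (A), since restarting changes only the first term. The difference between the last two numbers is controlled by (A).

\emph{Step 2: $P_T$ is bounded.} Add the two players' inequalities from Proposition~\ref{prop:regret}, with the comparator $z^*$ of Lemma~\ref{lem:strict}. The left sides sum to $\sum_t(\ip{x_t}{My^*}-\ip{x^*}{My_t})$, so
\begin{equation}\label{eq:budget}
\nu\sum_{t\le T}\sum_{j\in\I_0}z_{t,p_j}+\sum_{j\notin\I_0}z^*_{p_j}\sum_{t\le T}c^j_t\le\sum_{j\in\I}\rho^j_{T+1}=O(\sqrt{P_T}).
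\end{equation}
On the other hand, \eqref{eq:difference} with $b=b_t$ and $b'\in\{\hat b_t,\hat b_{t+1}\}$ gives
\[
P_T\le1+O(1)\sum_{j\in\I}\sum_{t\le T}z_{t,p_j}\big(\|b^j_t-\hat b^j_t\|_1^2+\|b^j_t-\hat b^j_{t+1}\|_1^2\big).
\]
For $j\in\I_0$, the inner sum is at most $8\sum_tz_{t,p_j}$, which is $O(\sqrt{P_T})$ by \eqref{eq:budget}. For $j\notin\I_0$, it is zero if $\tau_j=\infty$. Otherwise it is at most $4+(8\alpha/\sigma_j)\sum_tc^j_t$ plus the sum in \eqref{eq:post}, and this is again $O(\sqrt{P_T})$ by \eqref{eq:budget}. Thus $P_T=O(\sqrt{P_T})$, and $P_T$ is bounded.

\emph{Step 3: consequences.} By (A), all $\rho^j_t$ are bounded. Proposition~\ref{prop:regret} then bounds both regrets, and \eqref{eq:folk} gives $\Gap(\bar z_T)=O(1/T)$. The gap of $z_t$ is the sum of the players' instantaneous regrets, so \eqref{eq:telescope} gives
\[
\Gap(z_t)\le\sum_{j\in\I}\Big(\ip{b^j_t}{\ell^j_t}-\min_a\ell^j_{t,a}\Big).
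\]
If $\tau_j=\infty$, then $f^j_t\le0$ for all $t$, and the term for $j$ vanishes. For every other $j$, Lemma~\ref{lem:maximal} bounds the term by $O(\mu_t+\sqrt{\mu_t})$ for $t>\tau_j$, where $\sum_t\mu_t^2<\infty$ by (A) and \eqref{eq:HL}. Hence $\sum_t\Gap(z_t)^4<\infty$. Convergence to the equilibrium set follows from compactness and continuity of $\Gap$.

\emph{Step 4: alternation with (P1).} Step 1 is unchanged, since $x_{t+1}-x_t$ is controlled. The sum of the two players' regrets against a pair $(x,y)$ is now
\begin{equation}\label{eq:alt}
\sum_{t\le T}\big(\ip{x_{t+1}}{My}-\ip{x}{My_t}\big)-E_T,\qquad E_T=\sum_{t\le T}\ip{x_{t+1}-x_t}{My_t}.
\end{equation}
For $t>\tau_j$, we have $m^j_{t+1}=\ell^j_t$ and $R^j_{t+1}=S^j_t$. So Lemma~\ref{lem:local}(a) and (b) give
\[
\ip{b^j_{t+1}}{\ell^j_t}\le\gamma^j_{t+1}\le\ip{b^j_t}{\ell^j_t}+D(b^j_t,S^j_t)\le\ip{b^j_t}{\ell^j_t}+\delta^j_t.
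\]
By \eqref{eq:difference}, summing over the first player's infosets,
\[
E_T=\sum_{t\le T}\sum_jx_{t+1,p_j}\ip{b^j_{t+1}-b^j_t}{\ell^j_t}\le O(1)+\sum_j\rho^j_{T+1}=O(\sqrt{P_T}).
\]
Replacing $x_{t+1}$ by $x_t$ in the first sum of \eqref{eq:alt} changes it by $O(1)$. The left side of \eqref{eq:budget} is therefore still $O(\sqrt{P_T})$, and $P_T$, the norms and the regrets are bounded as before. Maximizing \eqref{eq:alt} over $(x,y)$ gives
\[
T\cdot\Gap(\bar z_T)\le\Reg_1^T+\Reg_2^T+E_T+O(1)\le O(1).
\]
Finally, the bound on $\Gap(z_t)$ in Step 3 acquires an extra term $O(\|x_{t+1}-x_t\|_2)$. This term is bounded and square-summable, so its fourth powers are summable too.
\end{proof}

\end{document}
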